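\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Renormalization in Lorenz families]{Renormalization in Lorenz families -- archipelagoes and failure of monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two-parameter families of contracting Lorenz maps. Martens and de Melo conjectured that in a suitable family every renormalization type occupies a single island, and that in a generic family the number of islands per type is bounded. We disprove both conjectures for every critical exponent $\rho>1$. In every monotone family, and in every nearby family, arbitrarily many critically periodic maps share a kneading invariant, and some kneading invariant is realized on a set with continuum many components. We also prove that the standard Lorenz family has disconnected level sets of topological entropy. So the analogues of Thurston rigidity and of Milnor's monotonicity conjecture both fail for Lorenz maps, already when the branches are quadratic.
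\end{abstract}

\maketitle

\section{Introduction}

This paper concerns \emph{contracting Lorenz maps}. These are self-maps $f$ of an interval $[P,Q]$, $P<0<Q$, with the following properties:
\begin{enumerate}
\item there are an \emph{exponent} $\rho>1$ and increasing $C^3$ diffeomorphisms $\phi,\psi$ fixing $0$ such that
$$
f(x)=a-\phi(|x|^\rho)\ \text{ for }x<0,\qquad f(x)=-b+\psi(x^\rho)\ \text{ for }x>0;
$$
\item $f(P)=P$ and $f(Q)=Q$;
\item the Schwarzian derivative of $f$ is negative on $[P,Q]\setminus\{0\}$.
\end{enumerate}
Lorenz maps come from geometric models of the Lorenz flow \cite{GW}, and the case $\rho>1$ goes back to \cite{ACT,Rov}. Their combinatorics is recorded by the kneading invariant, whose possible values were found by Hubbard and Sparrow \cite{HS}. For maps with constant slope the parameters can be read off from this invariant \cite{BSV}, and their renormalizations were analysed by Cholewa and Oprocha \cite{ChO}. Such maps are only finitely renormalizable, whereas contracting families display every renormalization type. The basic question is whether some family displays each type exactly once, as the quadratic family does for unimodal maps.

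Martens and de Melo \cite{MdM} made this question precise. Two Lorenz maps are close if the numbers $P,Q,\rho,a,b$ are close and the rescaled diffeomorphisms $\phi,\psi$ are $C^3$ close. A \emph{Lorenz family} is a continuous map $\lambda\mapsto f_\lambda$ defined on $\Lambda=[0,1]^2$. It is \emph{monotone} if $[P,Q]=[-1,1]$, $f_\lambda'(\pm1)>1$, the left branch depends only on $\lambda_1$, the right branch depends only on $\lambda_2$, and each branch rises strictly with its parameter, while $a$ runs from $0$ to $1$ and $-b$ runs from $-1$ to $0$. The exponent of a monotone family is constant. The model example is the \emph{standard family}
\begin{equation}\label{eq:std}
f_{a,b}(x)=\begin{cases}a-(1+a)|x|^\rho,&x\in[-1,0),\\-b+(1+b)x^\rho,&x\in(0,1],\end{cases}\qquad a,b\in[0,1].
\end{equation}
The \emph{archipelago} of a renormalization type is the set of parameters at which $f_\lambda$ has a renormalization of that type. The components of its interior are its \emph{islands}. It is proved in \cite{MdM} that monotone families realize all possible combinatorics, and the following is conjectured there (we use the numbering of the arXiv version).

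\begin{conj}[{\cite[Conjecture~1.17]{MdM}}]\label{conj:A}
There is a monotone Lorenz family in which every archipelago consists of one island.
\end{conj}

\begin{conj}[{\cite[Conjecture~1.18]{MdM}}]\label{conj:B}
In a generic Lorenz family the number of islands in an archipelago is bounded by a constant depending only on the family.
\end{conj}

Several results point in this direction. On the diagonal $a=b$ the family \eqref{eq:std} reduces to a unimodal one. For $\rho=2$ a critically periodic parameter on the diagonal is determined by its kneading sequence, which is the real form of Thurston rigidity, and entropy is monotone \cite{MT,Tsu}. Real exponents are the subject of the recent preprint \cite{BR}. Levin, Shen and van Strien \cite[Section~10]{LSvS} proved transversality for two-parameter families of affine Lorenz maps and of Lorenz maps with a flat critical point. Martens and Winckler \cite{MW} obtained uniqueness of the parameter for certain infinitely renormalizable combinatorics of monotone type.

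Nevertheless both conjectures are false, and no choice of the family repairs them.

\begin{thm}\label{thm:main}
Every monotone Lorenz family, and every Lorenz family sufficiently close to it, has the following properties.
\begin{enumerate}
\item For every $i$ some archipelago has at least $2^i$ islands.
\item For every $i$ there are $2^i$ parameters with the same kneading invariant at which both critical orbits are periodic.
\item There is an infinitely renormalizable kneading invariant whose set of parameters has continuum many connected components.
\end{enumerate}
\end{thm}

For real polynomials with real critical points, monotonicity takes the form of Milnor's conjecture that the level sets of topological entropy $h$ are connected. This was proved in \cite{MTr} for cubic maps and in \cite{BvS} in general. Its Lorenz analogue fails too.

\begin{thm}\label{thm:entropy}
For every $\rho>1$ the standard family has a disconnected level set of entropy. More precisely, there are a number $h_0$ and a nonempty compact set $\mathcal P\subset(0,1)^2$ such that $h=h_0$ on $\mathcal P$, $h>h_0$ at all other points of a neighbourhood of $\mathcal P$, and $h=h_0$ at some parameter outside $\mathcal P$.
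\end{thm}

The offending types are explicit. Throughout the paper $[j]$ denotes the word $01^j$, which we call a \emph{block}. Given integers $m<n$ and $N\geq1$, put
\begin{equation}\label{eq:words}
S=[m][n][n-1],\qquad C=[m+4][m+1]S,\qquad T=S[m+2]C^N.
\end{equation}

\begin{exmp}\label{ex:quadratic}
Take $\rho=2$ in \eqref{eq:std}. Let $m$ be large, $n=\lfloor25m/16\rfloor$ and $N=\lfloor m\log2/(6\log m)\rfloor$. Then there are two parameters at which $0_-$ is periodic with word $[n+1]T[m+7]$ and $0_+$ is periodic with word $1T[m+4]$. Both have $b=2^{-m/2+o(m)}$. The point $t=f^{n+1}(0_-)$ equals $b^{71/60+o(1)}$ for one of them and $b^{79/60+o(1)}$ for the other.
\end{exmp}

The cause is a feedback between the two critical orbits. The size of $t$ determines the derivative along $S$, and through it the distance $z$ at which the orbit of $0_+$ passes $0$ during each word $C$. Put $L=\log(1/b)$. The derivative along $C$ has order $L$ if $z\leq b$, but order $L^2$ if $z/b$ is exponentially large in $L$. About $L/\log L$ repetitions turn this difference into a power of $b$, which is enough to fold the equation for $t$.

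Section~\ref{sec:pre} collects notation and two tools for working in the parameter plane. In Section~\ref{sec:A} we construct the fold and disprove Conjecture~\ref{conj:A}. In Section~\ref{sec:B} we iterate the construction and obtain Theorem~\ref{thm:main}. Theorem~\ref{thm:entropy} is proved in Section~\ref{sec:entropy}.

\section{Preliminaries}\label{sec:pre}

\subsection{Lorenz maps}

We code negative points by $0$ and positive points by $1$. The points whose orbits follow a finite word $W$ form an interval $B_W$. The entropy $h(f)$ is the exponential growth rate of the number of words of a given length with $B_W\neq\emptyset$. The \emph{kneading invariant} consists of the limits $k_-$ and $k_+$ of itineraries at $0$ from the left and from the right. We use three standard facts (cf. \cite{HS,MT}):
\begin{itemize}
\item itineraries are nondecreasing in the lexicographic order $\preccurlyeq$;
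\item no tail of an itinerary lies strictly between $k_-$ and $k_+$;
\item every sequence with no tail in $[k_-,k_+]$ is an itinerary.
\end{itemize}

Let $g_0$ and $g_1$ be the inverses of the left and right branch, extended to $[P,Q]$ by $g_0=0$ on $[a,Q]$ and $g_1=0$ on $[P,-b]$. For $W=w_1\dots w_s$ put $H_W=g_{w_1}\circ\dots\circ g_{w_s}$. This map is nondecreasing and depends continuously on $f$. We abbreviate $g=g_1$ and $H_j=H_{[j]}=g_0\circ g^j$.

We say that $H_W$ is \emph{regular} on an interval if $H_{W'}$ does not vanish there for any nonempty suffix $W'$ of $W$. Then $H_W$ is a diffeomorphic inverse branch of $f^{|W|}$. The Koebe principle \cite[Section~IV.1]{dMvS} says that if $H_W$ is regular on $[-R,R]$, then
\begin{equation}\label{eq:koebe}
\frac{H_W'(x)}{H_W'(y)}\leq\Big(\frac{R+r}{R-r}\Big)^2\qquad\text{for }|x|,|y|\leq r<R.
\end{equation}

\subsection{Quadrilaterals}

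Our families are only continuous in the parameter, so we solve equations topologically. The next notion is a version of the essential families of dimension theory \cite{Eng}.

\begin{defn}
A \emph{quadrilateral} is a compact set $X\subset\Lambda$ with closed subsets $X_1^\pm,X_2^\pm$, called \emph{sides}, such that $X_i^-\cap X_i^+=\emptyset$ and:
\begin{enumerate}
\item the set $X^\circ$ obtained from $X$ by removing the sides is open in $\Lambda$;
\item any continuous $E_1,E_2\colon X\to\mathbb R$ with $E_i=\pm1$ on $X_i^\pm$ have a common zero.
\end{enumerate}
\end{defn}

The square $\Lambda$ is a quadrilateral by the Poincar\'e--Miranda theorem. For every quadrilateral
\begin{equation}\label{eq:nonempty}
X^\circ\neq\emptyset\qquad\text{and}\qquad X_1^-\cap X_2^-\neq\emptyset.
\end{equation}
Indeed, a common zero lies in $X^\circ$. If $X_1^-$ and $X_2^-$ were disjoint, we could take $E_1$ and $E_2$ equal to $1$ outside disjoint neighbourhoods of these sets.

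\begin{lem}\label{lem:cut}
Let $X$ be a quadrilateral and $i\in\{1,2\}$. Let $\alpha\leq\beta$ and $\xi$ be continuous functions on $X$ with $\xi\leq\alpha$ on $X_i^-$ and $\xi\geq\beta$ on $X_i^+$. Assume that $\alpha<\beta$ on $Y=\{\alpha\leq\xi\leq\beta\}$. Then $Y$ is a quadrilateral with $Y_i^-=Y\cap\{\xi=\alpha\}$ and $Y_i^+=Y\cap\{\xi=\beta\}$, the other two sides being inherited from $X$.
\end{lem}

\begin{proof}
The closed sets $Z^-=\{\xi\leq\alpha\}$ and $Z^+=\{\xi\geq\beta\}$ are disjoint, and $Y^\circ=X^\circ\setminus(Z^-\cup Z^+)$ is open. Let $E_1,E_2$ be given on $Y$. Extend $E_i$ by $\pm1$ on $Z^\pm$. Extend the other function by $\pm1$ on the corresponding sides of $X$, and then to $X$ by the Tietze theorem. The extensions have a common zero, and it lies in $Y$.
\end{proof}

We refer to this operation as \emph{cutting}.

\subsection{Lorenz families and renormalization}

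A map $f$ has a \emph{renormalization of type} $(U,V)$ if there are $P<p<0<q<Q$ such that $[p,0)\subset B_U$, $(0,q]\subset B_V$, and $(f^{|U|},f^{|V|})$ is the first return map to $(p,q)$ and a Lorenz map on $[p,q]$ with $a,b\geq0$. We also regard $f$ as its own renormalization of type $(0,1)$. Successive renormalizations have a composed type, obtained by the substitution $0\mapsto U$, $1\mapsto V$. The same substitution, which is injective, turns the kneading invariant of the renormalization into that of $f$.

Let $A^*_{U,V}$ be the set of parameters at which $k_-$ and $k_+$ are concatenations of $U$ and $V$. It contains the archipelago of type $(U,V)$. We will separate islands inside this larger set, so the results do not depend on conventions in the definition of renormalization.

Fix $\rho_0>1$. A number $\eps\in(0,1)$ depending only on $\rho_0$ is chosen in Section~\ref{sec:A}. From now on all exponents lie in $(\rho_0^{1-\eps},\rho_0^{1+\eps})$.

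\begin{defn}
A \emph{cell} of type $(U,V)$ and rate $\chi>0$ is a quadrilateral $X$ on which $f_\lambda$ has a renormalization $\hat f\colon[p,q]\to[p,q]$ of type $(U,V)$, depending continuously on $\lambda$, whose critical values $a$ and $-b$ satisfy:
\begin{enumerate}
\item $a=0$ on $X_1^-$, $a=q$ on $X_1^+$, $b=0$ on $X_2^-$ and $b=|p|$ on $X_2^+$;
\item if $b=0$, then $\hat f(x)<x$ on $(0,q)$ and $|\log\hat f'(q)-\chi|<\eps\chi$.
\end{enumerate}
\end{defn}

\begin{exmp}\label{ex:cell}
For a monotone family of exponent $\rho_0$ the square $\Lambda$ is a cell of type $(0,1)$. Only one right branch has $b=0$, and we take $\chi=\log f'(1)$ for this branch. If it had a fixed point in $(0,1)$, there would be $0<x_1<x_2<1$ with $f'(x_1)=f'(x_2)=1<f'(1)$. This contradicts the minimum principle for negative Schwarzian derivative \cite[Section~II.6]{dMvS}. So $f(x)<x$ on $(0,1)$.
\end{exmp}

\begin{lem}\label{lem:window}
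Let $Y$ be a quadrilateral and $l<0<r$ continuous functions on $Y$. Put $F_-=f^{|U|}$ on $[l,0)$, $F_+=f^{|V|}$ on $(0,r]$, $a'=F_-(0_-)$ and $b'=-F_+(0_+)$. Assume that for all parameters in $Y$:
\begin{enumerate}
\item $[l,0)\subset B_U$, $(0,r]\subset B_V$, and the closures of the intermediate images of these two intervals are disjoint from $[l,r]$;
\item $F_-(l)<l$ and $F_+(r)>r$;
\item the functions $xF_\pm'(x)/(F_\pm(x)-F_\pm(0_\pm))$, extended continuously to $x=0$, take values in $(\rho_0^{1-\eps},\rho_0^{1+\eps})$;
\item $a'<0$ on $Y_1^-$, $a'>r$ on $Y_1^+$, $b'<0$ on $Y_2^-$ and $b'>|l|$ on $Y_2^+$.
\end{enumerate}
Then $Y$ contains a cell of type $(U,V)$ and rate $\log\rho_0$.
\end{lem}

\begin{proof}
By (4) we can cut $Y$ down to $0\leq a'\leq r$ and $0\leq b'\leq|l|$. Then $F_+(x)<x$ for small $x>0$, so by (2) the map $F_+$ has a fixed point $q\in(0,r)$. By (3) every such point satisfies $F_+'(q)>\rho_0^{1-\eps}(q+b')/q>1$. Hence $q$ is unique and continuous in $\lambda$, and $F_+(x)<x$ on $(0,q)$. If $b'=0$, then $F_+'(q)\in(\rho_0^{1-\eps},\rho_0^{1+\eps})$. In the same way $F_-$ has a unique fixed point $p\in(l,0)$. Cut twice more, to $0\leq a'\leq q$ and $0\leq b'\leq|p|$. By (1) the pair $(F_-,F_+)$ is now the first return map to $(p,q)$.
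\end{proof}

\section{Results related to Conjecture~\ref{conj:A}}\label{sec:A}

We start by fixing constants. Put
$$
\kappa=\frac{\rho_0-1}{24},\quad\sigma=12\kappa+3\kappa\Big(1-\frac1{\rho_0}\Big),\quad\Gamma_1=[3\kappa,5\kappa],\quad\Gamma_2=[7\kappa,9\kappa].
$$
For an exponent $\rho$, a number $\gamma>0$ and $e\in\{1,2\}$ define
$$
\zeta(\tau)=\frac{1+2\sigma-(1-1/\rho)\tau}{\rho},\qquad\Delta_e(\tau)=1+\tau-\zeta(\tau)-\frac{4e\kappa}{\gamma}.
$$
Choose $\eps$ so small that for all $\rho\in[\rho_0^{1-\eps},\rho_0^{1+\eps}]$ and $|\gamma-1|\leq\eps$:
\begin{itemize}
\item[(E1)] $1/2<\gamma\rho_0/\rho<2$;
\item[(E2)] $\zeta<\min\{\rho,1+\sigma\}$ on $[3\kappa,9\kappa]$, $\zeta>1$ on $\Gamma_1$ and $\zeta<1$ on $\Gamma_2$;
\item[(E3)] $\Delta_e$ is negative at the left endpoint of $\Gamma_e$ and positive at the right one.
\end{itemize}
To see that this is possible, take $\rho=\rho_0$ and $\gamma=1$. Then $\zeta(\tau)-1=(\rho_0-1)\rho_0^{-2}(6\kappa-\tau)$ has modulus less than $\kappa$ on $[3\kappa,9\kappa]$, while $\tau-4e\kappa=\mp\kappa$ at the endpoints of $\Gamma_e$.

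Let $X$ be a cell of rate $\chi$. In this section $f$ denotes the renormalization of $f_\lambda$, $\lambda\in X$, rescaled linearly so that $q=1$. Write $\chi_\lambda=\log f'(1)$, $\gamma=\chi_\lambda/\chi$ and $L=\log(1/b)$. Fix $c>0$ and use the words \eqref{eq:words} with
$$
n=\lfloor(1+\sigma)m\rfloor,\qquad N=\lfloor cm/\log m\rfloor.
$$
All asymptotic statements refer to $m\to\infty$ and are uniform in the parameters and points concerned. We write $x\asymp y$ if $x/y$ lies between positive constants independent of $m$.

For a closed interval $\Gamma\subset[3\kappa,9\kappa]$ let $X(\Gamma)$ be the set of parameters in $X$ with
\begin{equation}\label{eq:box}
\frac{\chi m}{2\rho_0}\leq L\leq\frac{2\chi m}{\rho_0},\qquad a=g^n(t),\quad t=b^{1+\tau},\quad\tau\in\Gamma.
\end{equation}
For large $m$ this is a quadrilateral, obtained by cutting first in $b$ and then in $a$. Since $b\to0$, we have $|\gamma-1|<\eps$ on $X(\Gamma)$. We assume \eqref{eq:box} until the end of the section, and put $v_j(w)=1-g^j(w)$.

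\begin{lem}\label{lem:passage}
For $m-2\leq j\leq n$ the following hold:
\begin{enumerate}
\item $v_j(0)=\exp(-j\chi_\lambda+o(m))$ and $v_{j+1}(0)/v_j(0)=\exp(-\chi_\lambda)+o(1)$;
\item $-v_j'(w)/v_j(w)\asymp1/((w+b)L)$ for $b^\rho-b\leq w\leq g(0)$.
\end{enumerate}
\end{lem}

\begin{proof}
By compactness $\psi'\asymp1$ and $\psi''=O(1)$, and the right branch of $f$ approaches the compact set of right branches with $b=0$. Hence there are constants $\eta,\vartheta\in(0,1)$ such that for large $m$:
\begin{itemize}
\item $1/2\geq g(x)\geq x^\vartheta\geq2x$ on $[0,\eta]$;
\item $g(x)-x$ exceeds a positive constant on $[\eta,1-\eta]$;
\item $g'\leq\vartheta$ on $[1-\eta,1]$.
\end{itemize}
Let $w$ be as in (2) and $x_i=g^i(w)$. Since $x_1\asymp(w+b)^{1/\rho}$, we have $b=O(x_1)$ and $|\log x_1|\asymp L$. So the sequence $(x_i)$ spends $O(\log m)$ steps in the first interval and $O(1)$ steps in the second. Afterwards $(1-x_{i+1})/(1-x_i)=\exp(-\chi_\lambda)+O(1-x_i)$. This gives (1).

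For (2) put $\mu(x)=1/(x|\log x|)$. With $y=x_{i+1}^\rho$ we have $\psi(y)=x_i+b$, and therefore for $i\geq1$
$$
r_i:=\frac{g'(x_i)\mu(x_{i+1})}{\mu(x_i)}=\frac{x_i}{x_i+b}\cdot\frac{\psi(y)}{y\psi'(y)}\cdot\frac{\log x_i}{\log y}.
$$
In the first interval $y\asymp x_i$, so $\log r_i=O(b/x_i)+O(1/|\log x_i|)$. In the second $\log r_i=O(1)$. In the third $\log r_i=O(1-x_i)$, because $(1-x)\mu(x)=1+O(1-x)$. The first and third contributions are dominated by geometric series, so $\sum|\log r_i|=O(1)$. Consequently
$$
\frac{-v_j'(w)}{v_j(w)}\asymp(g^j)'(w)\mu(x_j)\asymp g'(w)\mu(x_1)\asymp\frac1{(w+b)L}.
$$
\end{proof}

Next we translate this to the blocks. For $j\leq n$ put $u_j=-H_j(0)>0$ and $I_j=[-u_{j-1},-u_j]$. Then $H_j(w)\in I_j$ for every $w\leq0$, and $H_j(w)\in I_{j+1}$ for $0\leq w\leq g(0)$ and $j<n$. Since $1-a=v_n(t)$, we have
\begin{equation}\label{eq:Hj}
\phi(|H_j(w)|^\rho)=v_j(w)-v_n(t)
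\end{equation}
whenever the right side is positive.

Let $m-1\leq j<n$ and $b^\rho-b\leq w\leq g(0)$, with $w\leq b/2$ in the case $j=n-1$. By Lemma~\ref{lem:passage}, $v_j(w)\geq(1-o(1))v_{n-1}(0)$, whereas $v_n(t)\leq v_n(0)$. So the right side of \eqref{eq:Hj} is $\asymp v_j(w)\asymp v_j(0)$. Thus $H_j$ is regular in this range, and logarithmic differentiation gives
\begin{equation}\label{eq:DHj}
H_j'(w)\asymp\frac{u_j}{(w+b)L},\qquad u_j=\exp(-j\chi_\lambda/\rho+o(m)).
\end{equation}
It also follows from \eqref{eq:Hj} that
\begin{equation}\label{eq:ratio}
u_{j+1}/u_j=\exp(-\chi_\lambda/\rho)+o(1)\qquad\text{if }n-j\to\infty.
\end{equation}
The block $[n]$ is the only one whose estimate involves $t$. For $w\in[-t,0]$, Lemma~\ref{lem:passage} gives $v_n(w)-v_n(t)\asymp u_{n-1}^\rho t/(bL)$. Hence $H_n$ is regular on $[-t,0]$, and there
\begin{equation}\label{eq:DHn}
H_n'\asymp\frac{u_n}{t},\qquad u_n\asymp u_{n-1}\Big(\frac t{bL}\Big)^{1/\rho}.
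\end{equation}

The next lemma is the main estimate. Put $J=[-u_{m+3},b/2]$ and $\nu=c\rho/\chi_\lambda$.

\begin{lem}\label{lem:main}
Assume that $-b\in H_S(I_{m+2})$. Then:
\begin{enumerate}
\item $L=(\chi_\lambda/\rho+o(1))m$, $u_j=b^{j/m+o(1)}$ for $m\leq j<n$, and $u_{m+i}\asymp|I_{m+i}|\asymp b$ for each fixed $i\geq0$;
\item $H_T$ is regular on $J$, and for $w\in J$
\begin{equation}\label{eq:DHT}
b\,H_T'(w)=b^{\rho\zeta(\tau)+e\nu+o(1)}\qquad\text{with some }e\in[1,2];
\end{equation}
\item for each fixed $\delta>0$ we can take $e=1$ if $\zeta(\tau)\geq1+\delta$, and $e=2$ if $\zeta(\tau)\leq1-\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $-b=H_S(w_0)=H_m(y)$ with $w_0\in I_{m+2}$ and $y\in I_n$. In particular $u_m\leq b\leq u_{m-1}$, so (1) follows from \eqref{eq:DHj} and \eqref{eq:ratio}.

On $J_0=[-u_{m+1},b/2]$ we have $w+b\asymp b$. Since $\tau\leq9\kappa<\sigma$, we have $u_{n-2}=o(t)$, so $H_{n-1}(J_0)\subset[-t,0]$. By \eqref{eq:DHj} and \eqref{eq:DHn}, $H_S$ is regular on $J_0$ and
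$$
H_S'\asymp d:=\frac1L\cdot\frac{u_n}t\cdot\frac{u_{n-1}}{bL}=b^{2\sigma-(1-1/\rho)\tau+o(1)}=b^{\rho\zeta(\tau)-1+o(1)}.
$$

Now we follow $w\in J$ through $H_C=H_{m+4}\circ H_m\circ g\circ H_S$. The interval $I_{m+3}$ separates $w$ from $w_0$, so $H_S(w)+b=H_S(w)-H_S(w_0)\asymp bd$. Hence $z=g(H_S(w))$ lies in $(0,g(0)]$ and satisfies
$$
z=b^{\zeta(\tau)+o(1)},\qquad\frac{dz}{dw}\asymp\frac zb.
$$
By (E2), $|y|\leq u_{n-1}$ is negligible compared with both $z$ and $b$. Put $x=H_m(z)\in I_{m+1}$. Integration of \eqref{eq:DHj} from $y$ to $z$ gives
$$
x+b=H_m(z)-H_m(y)\asymp\frac bL\log\Big(1+\frac zb\Big).
$$
By (E2) this exceeds $b^\rho$, so \eqref{eq:DHj} applies to $H_{m+4}$ at $x$. Thus $H_C$ is regular on $J$, maps $J$ into $I_{m+4}\subset J$, and
\begin{equation}\label{eq:DHC}
H_C'(w)\asymp\frac1{\log(1+z/b)}\cdot\frac b{(z+b)L}\cdot\frac zb\asymp\frac1{L\log(2+z/b)}.
\end{equation}
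Up to constant factors the last quantity lies between $L^{-2}$ and $L^{-1}$. It is $\asymp L^{-1}$ if $\zeta\geq1+\delta$, and $\asymp L^{-2}$ if $\zeta\leq1-\delta$.

Finally, $H_T=H_S\circ H_{m+2}\circ H_C^N$. We have $H_{m+2}'\asymp1/L$ on $J$ and $L^{-N}=b^{\nu+o(1)}$. The $N$-th power of a constant is $b^{o(1)}$. This proves (2) and (3).
\end{proof}

\begin{thm}\label{thm:split}
Let $X$ be a cell of rate $\chi$. Take $c=4\kappa\chi$ and
$$
U=[n+1]T[m+7],\qquad V=1T[m+4].
$$
Let $(\tilde U,\tilde V)$ be the type of $X$ composed with $(U,V)$. For every large $m$ there are disjoint quadrilaterals $Y^1,Y^2\subset X$ such that for $e=1,2$:
\begin{enumerate}
\item $Y^e$ satisfies the hypotheses of Lemma~\ref{lem:window} for the renormalized family and the words $U,V$, and so contains a cell of type $(\tilde U,\tilde V)$ and rate $\log\rho_0$;
\item $Y^e\cap A^*_{\tilde U,\tilde V}$ is open and closed in $A^*_{\tilde U,\tilde V}$.
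\end{enumerate}
\end{thm}

\begin{proof}
Put $U'=T[m+7]$, $V'=T[m+4]$ and $\omega=b/L$. Fix $e\in\{1,2\}$. We construct $Y=Y^e$ inside $X(\Gamma_e)$, which guarantees disjointness.

\textbf{Step 1.} \emph{The orbit of $0_+$.} Let $Z\subset X(\Gamma_e)$ be defined by
$$
H_{V'}(-\omega)\leq-b\leq H_{V'}(\omega).
$$
All values of $H_{V'}$ lie in $H_S(I_{m+2})\subset I_m$, so Lemma~\ref{lem:main} applies on $Z$. The maps $H_{m+4}$ and $H_{m+7}$ are regular on $[-b/2,b/2]$. They send this interval into $I_{m+4}\cup I_{m+5}$ and $I_{m+7}\cup I_{m+8}$, which are subsets of $J$. Hence on $Z$ both $H_{V'}$ and $H_{U'}$ are regular on $[-b/2,b/2]$, and in particular $H_{V'}(-\omega)<H_{V'}(\omega)$.

Everywhere on $X(\Gamma_e)$ the points of $I_m$ have modulus $\exp(-m\chi_\lambda/\rho+o(m))$. By (E1) this is larger than $b$ on the side $L=2\chi m/\rho_0$ and smaller than $b$ on the opposite side. By Lemma~\ref{lem:cut}, $Z$ is a quadrilateral. On $Z$ we have $-b=H_{V'}(-b')$, where $|b'|\leq\omega$ and $b'=\pm\omega$ on $Z_2^\pm$.

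\textbf{Step 2.} \emph{The orbit of $0_-$.} Let $\lambda\in Z$ and $|w|\leq b/2$. The points $H_{m+4}(-b')$ and $H_{m+7}(w)$ are separated by $I_{m+6}$, so their distance is $\asymp b$. Lemma~\ref{lem:main} and (E2) give $H_{U'}(w)+b=b^{\rho\zeta+e\nu+o(1)}$. Since $f(t)+b\asymp t^\rho$ and $\nu=4\kappa\rho/\gamma$, we obtain
\begin{equation}\label{eq:fold}
\frac{f(t)+b}{H_{U'}(w)+b}=b^{\rho\Delta_e(\tau)+o(1)}.
\end{equation}
On $Z_1^-$ the number $\tau$ is the right endpoint of $\Gamma_e$, and by (E3) this ratio tends to $0$. On $Z_1^+$ it tends to infinity. So
$$
Y=\{\lambda\in Z:H_{U'}(-\omega)\leq f(t)\leq H_{U'}(\omega)\}
$$
is a quadrilateral. On $Y$ we have $f(t)=H_{U'}(a')$, where $|a'|\leq\omega$ and $a'=\pm\omega$ on $Y_1^\pm$. Thus $0_-$ follows $U$ and lands at $a'$, while $0_+$ follows $V$ and lands at $-b'$.

\textbf{Step 3.} \emph{The hypotheses of Lemma~\ref{lem:window}.} On $Y$ the ratio \eqref{eq:fold} equals $1$ for $w=a'$, so $\Delta_e(\tau)=o(1)$. By \eqref{eq:DHT} we get $H_T(0)+b\leq b^{\rho(1+\tau)+o(1)}$. As $B_V\subset[0,g(H_T(0))]$ and $B_U\subset[-u_n,0]$, it follows that
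\begin{equation}\label{eq:small}
B_U\cup B_V\subset[-\omega/2,\omega/2].
\end{equation}
Put $l=H_U(-2\omega)$ and $r=H_V(2\omega)$. Since $-b<H_{U'}(-2\omega)<f(t)$ and $-b<H_{V'}(2\omega)$, we have $-u_n<l<0<r$. The intervals $[l,0)$ and $(0,r]$ follow $U$ and $V$, and are mapped onto $[-2\omega,a')$ and $(-b',2\omega]$. Together with \eqref{eq:small} this gives conditions (2) and (4).

The maps $H_{V'}$ and $g^{n+1}\circ H_{U'}$ are regular on $[-b/2,b/2]$. By \eqref{eq:koebe} their distortion on $[-2\omega,2\omega]$ is $1+o(1)$. So the functions in condition (3) equal $\rho+o(1)$, and (3) holds by compactness of $X$.

It remains to check that the intermediate images avoid $[l,r]$. An intermediate negative point is the start of a block $[j]$ with $j\leq n$, so it is at most $-u_n<l$. An intermediate positive point has the form $g^i(w)\geq g(w)$, where $i\geq1$ and $w$ is the point reached at the end of its block. It suffices to show that $w>H_{V'}(2\omega)$, for then $g(w)>r$. Note that $H_{V'}(2\omega)$ lies in $H_S(I_{m+2})$ and is smaller than $-u_m$. There are three cases.
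\begin{itemize}
\item If $w$ is the final point, or the start of a block $[j]$ with $j>m$, then $w\geq-u_m$.
\item If $w$ is the start of the word $S$ inside a copy of $C$, then $w\in H_S(J)$, and $J$ lies strictly to the right of $I_{m+2}$.
\item If $w$ is the start of $U'$, then the claim holds because $H_T$ is strictly increasing on $J$ and $H_{m+7}(-2\omega)>H_{m+4}(2\omega)$.
\end{itemize}
This proves condition (1).

\textbf{Step 4.} \emph{Separation.} On the sides of $Y$ we have $|a'|=\omega$ or $|b'|=\omega$. By \eqref{eq:small}, in one of the kneading sequences the initial word $U$ or $V$ is then followed by neither $U$ nor $V$. So $A^*_{\tilde U,\tilde V}$ misses the sides. Its intersections with the closed set $Y$ and with the open set $Y^\circ$ therefore coincide.
\end{proof}

\begin{cor}
Every monotone Lorenz family has an archipelago with at least two islands. So Conjecture~\ref{conj:A} fails for every exponent $\rho>1$.
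\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:split} to the cell of Example~\ref{ex:cell}. By \eqref{eq:nonempty} each of the two new cells contains an interior point of the archipelago. By part (2), the island through this point stays in the corresponding $Y^e$.
\end{proof}

\begin{rem}
By \eqref{eq:nonempty} each new cell also contains a parameter with $a'=b'=0$. This justifies Example~\ref{ex:quadratic}. There $\kappa=1/24$, $\sigma=9/16$ and $\chi=\log2$, and for $\gamma=1$ the zeros of $\Delta_1$ and $\Delta_2$ are $11/60$ and $19/60$.
\end{rem}

\section{Results related to Conjecture~\ref{conj:B}}\label{sec:B}

The words in Theorem~\ref{thm:split} depend only on $m$, $\rho_0$ and the rate, and all new cells have the same rate. So the construction can be repeated in all of them at once.

\begin{thm}\label{thm:iterate}
Every Lorenz family which has a cell has properties (1)--(3) of Theorem~\ref{thm:main}.
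\end{thm}

\begin{proof}
Suppose that we have $2^{i-1}$ disjoint cells of the same type and rate. Apply Theorem~\ref{thm:split} with one $m$ large enough for all of them. We get $2^i$ cells of a common type $(U_i,V_i)$ and rate $\log\rho_0$, two inside each old cell. They lie in pairwise disjoint, relatively open and closed subsets of $A^*_{U_i,V_i}$. By induction this holds for every $i\geq1$.

By \eqref{eq:nonempty} each cell of level $i$ contains an interior point of the archipelago of type $(U_i,V_i)$. These points lie in different islands, which proves (1). Each cell also contains a parameter at which both critical values of the renormalization are $0$. There both critical orbits are periodic and $(k_-,k_+)=(U_i^\infty,V_i^\infty)$, which proves (2).

There are continuum many nested sequences of cells, one cell from each level, and each sequence has nonempty intersection. A map in such an intersection is renormalizable of every type $(U_i,V_i)$. Since $|U_i|,|V_i|\to\infty$, all these maps have the same kneading invariant. The set of parameters with this invariant is contained in every $A^*_{U_i,V_i}$. So parameters coming from different sequences lie in different components of that set, which proves (3).
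\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho_0$ be the exponent of the monotone family. By Example~\ref{ex:cell} and Theorem~\ref{thm:split} there are $Y,l,r,U,V$ satisfying the hypotheses of Lemma~\ref{lem:window} for this family. These hypotheses are strict inequalities on a compact set and involve finitely many iterates. So they hold, with the same data, for every sufficiently close family. Such a family has a cell, and Theorem~\ref{thm:iterate} applies.
\end{proof}

\begin{rem}
The Schwarzian derivative multiplied by $x^2$ extends continuously to $0$, with value $(1-\rho^2)/2$. So our standing assumptions are open, and the families in Theorem~\ref{thm:main} form an open set among all $C^3$ Lorenz families in the sense of \cite{MdM}. This set contains smooth families. Hence Conjecture~\ref{conj:B} also fails if genericity refers to smooth dependence on the parameter.
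\end{rem}

\section{Level sets of entropy}\label{sec:entropy}

To prove Theorem~\ref{thm:entropy} we tune the fold so that it cuts off a small piece of a plateau of entropy. In this section
$$
U=[n],\qquad V=V_j=1T[j],\qquad m+4\leq j\leq n-3.
$$
First we describe the plateau symbolically, by a standard count of loops.

\begin{lem}\label{lem:plateau}
For large $m$ and each $j$ there is a number $h_0$ with the following property. Let $f$ be a Lorenz map with $U^\infty\preccurlyeq k_-$ and $k_+\preccurlyeq V^\infty$. If
\begin{equation}\label{eq:trap}
k_-\preccurlyeq UV^\infty\qquad\text{and}\qquad VU^\infty\preccurlyeq k_+,
\end{equation}
then $h(f)=h_0$. Otherwise $h(f)>h_0$.
\end{lem}

\begin{proof}
Put $K=[U^\infty,V^\infty]$, so that $[k_-,k_+]\subset K$. A \emph{loop} is a concatenation $w$ of blocks in which the last block, and no other, is $[m+3]$. Call it \emph{good} if no tail of $1w^\infty$ lies in $K$. No concatenation of $U$ and $V$ contains the word $[m+3]0$, so the comparisons involved are decided within $1w0$. Hence every infinite concatenation of good loops has no tail in $K$, and is an itinerary of $f$. Let $G(x)=\sum x^{|w|}$, the sum running over good loops.

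Let $x_1\in(0,1)$ solve $\sum_{i=m+1}^nx^{i+1}=1$. Every loop made of the blocks $[m+1],\dots,[n]$ is good, and summing over these loops gives $G(x_1)\geq1$.

Consider a sequence with no tail strictly between $UV^\infty$ and $VU^\infty$. After its first occurrence of $10$ it consists of the blocks $[m],\dots,[n+1]$. Moreover, $[m]$ is followed by $[n]$ or $[n+1]$, and $[n+1]$ is followed by $[m]$. Let $A(x)$ be the generating function of the finite concatenations which obey these rules and omit $[m+3]$. Up to one final block, they are made of the remaining blocks among $[m+1],\dots,[n]$ and of the three pairs just listed. At $x_1$ the total weight of these pieces is at most $1-x_1^{m+4}+3x_1^{m+n+2}$. This is less than $1$, because $(n-m-3)x_1^{n-2}\leq1$. So $A(x_1)$ and $G(x_1)$ are finite, and $G(x_0)=1$ for some $x_0\leq x_1$. Put $h_0=-\log x_0$. Counting concatenations of good loops gives $h(f)\geq h_0$.

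Assume \eqref{eq:trap}. An itinerary in $K$ is then of the form $Us$ or $Vs$ with $s\in K$. So it is a concatenation of $U$ and $V$, and does not contain $[m+3]0$. Hence in any itinerary the loop between two consecutive blocks $[m+3]$ is good. Apart from an initial word $0^i1^{i'}$ and an incomplete last block, the words of $f$ are therefore counted by a series dominated by $A(x)+A(x)^2/(1-G(x))$. It converges for $x<x_0$, so $h(f)=h_0$.

Assume that \eqref{eq:trap} fails, and let $i$ be large. If $k_-\succ UV^\infty$, put
$$
w^*=UV^{i+1}11[m+3]=[n+1](T[j+1])^iT[j+2][m+3];
$$
every sequence starting with $w^*$ is smaller than $k_-$. If $k_+\prec VU^\infty$, put $w^*=T[j][n]^i[m+3]$; every sequence starting with $1w^*$ is larger than $k_+$. In both cases $w^*$ is a loop which is not good. All its other tails lie outside $K$: each copy of $S$ inside a word $C$ is followed by a block longer than $[m+2]$, each run of blocks $[n]$ is followed by a shorter block, and $V^{i'}11\succ V^\infty$. So we can add $w^*$ to the good loops, and all concatenations are still itineraries. Since $G(x_0)+x_0^{|w^*|}>1$, we get $h(f)>h_0$.
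\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
We use the estimates of Section~\ref{sec:A} for the family \eqref{eq:std}, with $X=\Lambda$, $\rho_0=\rho$, $\chi=\log\rho$ and $\omega=b/L$. Here $\chi_\lambda=\chi+o(1)$, so in \eqref{eq:DHT} we may take $\nu=c\rho/\chi$. The function
$$
\Theta(\tau)=(\rho-1)\tau+\rho(1-\zeta(\tau))
$$
is increasing, and $\zeta(6\kappa)=1$, $\Theta(6\kappa)>0$. Choose $c>0$ so that $0<\Theta(6\kappa)-\nu<\sigma$. Then choose $\delta\in(0,\kappa)$ so small that on $\Gamma=[6\kappa-3\delta,6\kappa+3\delta]$
$$
0<\Theta-\nu<\sigma,\qquad\max\Theta-\min\Theta<\nu,\qquad\rho\zeta+\nu>\rho.
$$
Put $s_0=\Theta(6\kappa-2\delta)-\nu$, fix $s_1\in(\max_\Gamma\Theta-\nu,\sigma)$, and let $j_i=\lfloor(1+s_i)m\rfloor$ for $i=0,1$. We consider $j_0\leq j\leq j_1$.

\textbf{Step 1.} \emph{The sets $\mathcal P_j$.} Let $Z_j$ be the set of parameters in $X(\Gamma)$ with $-b=H_{T[j]}(-b')$ for some $|b'|\leq\omega$. Lemma~\ref{lem:main} applies on $Z_j$, and $H_{T[j]}$ is regular on $[-b/2,b/2]$. Since $\rho\zeta+\nu>\rho$, we have
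\begin{equation}\label{eq:short}
H_T(0)+b\leq b^\rho\qquad\text{and}\qquad B_V\subset(0,\omega/2).
\end{equation}
Let $F=f^{|V|}$ on $B_V$ and $D=1/H_{T[j]}'(0)$. By \eqref{eq:koebe}, as long as $F(x)\leq2\omega$,
\begin{equation}\label{eq:power}
F(x)+b'=(1+o(1))Dx^\rho,\qquad F'(x)=(\rho+o(1))Dx^{\rho-1}.
\end{equation}
Put $\Xi=Dt^{\rho-1}$. By \eqref{eq:DHj} and \eqref{eq:DHT},
\begin{equation}\label{eq:Xi}
\Xi=b^{\Theta(\tau)-e\nu-(j/m-1)+o(1)}.
\end{equation}
By \eqref{eq:DHn} the map $H_n$ is a contraction of $[-t,0]$ into $I_n$. Its fixed point $p$ is the only point with itinerary $U^\infty$, and $|p|=o(t)$. Define the compact set
$$
\mathcal P_j=\{\lambda\in Z_j:\ -b'\geq p\text{ and }F\text{ has a fixed point }q\geq t\}.
$$
From \eqref{eq:power} we get two facts.
\begin{itemize}
\item[(a)] On $\mathcal P_j$ we have $\Xi\leq1+o(1)$, since $q+b'\leq(1+o(1))q$ and $t\leq q$.
\item[(b)] If $\lambda\in Z_j$, $b'=0$ and $\Xi$ is at most a fixed constant smaller than $1$, then $F(t)<t$, and so $\lambda\in\mathcal P_j$.
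\end{itemize}
By (a) and \eqref{eq:Xi}, $\mathcal P_{j_1}$ is empty and $\tau\geq6\kappa-2\delta-o(1)$ on every $\mathcal P_j$. Also $\tau\leq6\kappa+\delta$ there, since otherwise $e=2$. So $\tau$ stays away from the ends of $\Gamma$. By Lemma~\ref{lem:main}(1), $L$ stays away from the bounds in \eqref{eq:box}, and $p\leq-b'<q$ gives $|b'|<\omega$. Thus $\mathcal P_j$ lies in the interior of $Z_j$.

On the curve $\tau=6\kappa-\delta$ the function $H_{T[j_0]}(0)+b$ changes sign, as in Step~1 of the proof of Theorem~\ref{thm:split}. At a zero we have $b'=0$, $e=1$ and $\Xi=o(1)$, so $\mathcal P_{j_0}\neq\emptyset$ by (b). From now on $j<j_1$ is the largest index with $\mathcal P_j\neq\emptyset$.

\textbf{Step 2.} \emph{For every parameter in $\mathcal P_j$ there is $x\in B_V$ with $F(x)<x$.} Suppose that this fails at $(a,b)$. Then $F'(q)=1$, so $\Xi\leq1/\rho+o(1)$ by \eqref{eq:power}. We will find a point of $\mathcal P_{j+1}$.

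Put $b_1=-H_{T[j+1]}(0)$. Since $H_j(-b')<H_{j+1}(0)<0$, \eqref{eq:short} gives $0<b-b_1\leq b^\rho$. Decreasing $b$ raises $f$ and lowers every $H_W$. By the intermediate value theorem there is $\tilde b\in[b_1,b]$ with $\tilde H_{T[j+1]}(0)=-\tilde b$, where a tilde refers to the parameter $(a,\tilde b)$.

First we compare the right branches. We have $g(x)^\rho=(x+b)/(1+b)$. For $x\in[0,1]$ this gives $0\leq g(x)^\rho-\tilde g(x)^\rho\leq(1-x)b^\rho$, $\tilde g(x)^\rho\geq b/2$ and $-\log g(x)^\rho\geq(1-x)/2$. Hence
$$
g(x)\geq\tilde g(x)\geq g(x)^{1+4b^{\rho-1}}.
$$
By Jensen's inequality $g(x^s)\geq g(x)^s$ for $s\geq1$. By induction, for $1\leq i\leq n$ the point $\tilde g^i(x)$ lies between $g^i(x)$ and its power with exponent $1+O(mb^{\rho-1})$. Therefore, for $x\in[0,1)$,
\begin{equation}\label{eq:compare}
\frac{\tilde v_i(x)}{v_i(x)}=1+O(mb^{\rho-1}),\qquad\frac{\tilde g^i(x)}{g^i(x)}=1+O(m^2b^{\rho-1}).
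\end{equation}
Lemma~\ref{lem:passage} involves only the right branch, so it applies to $\tilde g$. It shows that $a=\tilde g^n(\tilde t)$ with $\tilde t=t+O(m^2b^\rho)$. As $1+\tau<\rho$, we get $\tilde t=(1+o(1))t$. Hence $(a,\tilde b)\in Z_{j+1}$, with $\tilde b'=0$. By \eqref{eq:compare}, \eqref{eq:Hj} and the chain rule, $\tilde H_{j+1}'(0)=(1+o(1))H_{j+1}'(0)$. By \eqref{eq:ratio},
$$
\frac{H_{j+1}'(0)}{H_j'(0)}=g'(g^j(0))\Big(\frac{u_j}{u_{j+1}}\Big)^{\rho-1}=\rho^{-1/\rho}+o(1).
$$

Next we compare the derivatives along $T$. For $0\leq i<|T|$ let $x_i=f^i(-b)$, $\tilde x_i=\tilde f^i(-\tilde b)$, and let $W$ be $T$ without its first $i$ symbols. By monotonicity in $b$,
$$
H_W(-u_{j-1})\leq x_i\leq\tilde x_i\leq\tilde H_W(0)\leq H_W(0).
$$
The map $H_W$ is regular on $J$, which contains a neighbourhood of $0$ of radius $\asymp b$, and $0\notin H_W(J)$. So \eqref{eq:koebe} gives $\tilde x_i/x_i=1+O(u_j/b)$. Here $u_j/b\leq b^{s_0+o(1)}$ and $|T|=O(m^2)$. Thus $(\tilde f^{|T|})'(-\tilde b)=(1+o(1))(f^{|T|})'(-b)$. By \eqref{eq:koebe} again, $(f^{|T|})'(-b)\,H_T'(H_j(0))=1+o(1)$.

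Combining these estimates, the value of $\Xi$ for the index $j+1$ at $(a,\tilde b)$ is
$$
(\rho^{1/\rho}+o(1))\,\Xi\leq\rho^{1/\rho-1}+o(1).
$$
Since $\rho^{1/\rho-1}<1$, (b) gives $(a,\tilde b)\in\mathcal P_{j+1}$. This contradicts the choice of $j$.

\textbf{Step 3.} \emph{Conclusion.} Put $\mathcal P=\mathcal P_j$. By Steps~1 and~2 it has a neighbourhood $\mathcal N\subset Z_j$ on which $F(x)<x$ for some $x\in B_V$. The $F$-orbit of $0_+$ cannot pass such a point, so $k_+\preccurlyeq V^\infty$ on $\mathcal N$. Also $U^\infty\preccurlyeq k_-$, since $t>0$. Thus Lemma~\ref{lem:plateau} applies on $\mathcal N$.

Let $q$ be the largest fixed point of $F$. Its itinerary is $V^\infty$. Points to the right of $q$ eventually leave $B_V$ to the right, so they have larger itineraries. Hence $k_-\preccurlyeq UV^\infty$ if and only if $t\leq q$. Likewise $VU^\infty\preccurlyeq k_+$ if and only if $-b'\geq p$. So on $\mathcal N$ condition \eqref{eq:trap} holds exactly on $\mathcal P$. Therefore $h=h_0$ on $\mathcal P$ and $h>h_0$ on $\mathcal N\setminus\mathcal P$.

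Finally, $f_{a,a}$ has the same preimages of $0$, and hence the same entropy, as the unimodal map $a-(1+a)|x|^\rho$. That entropy depends continuously on $a$ \cite{MT} and takes the values $0$ and $\log2$. So $h=h_0$ at some point of the diagonal. This point is not in $\mathcal P$, which lies near $(1,0)$. Thus $\mathcal P$ is a proper, nonempty, open and closed subset of the level set $\{h=h_0\}$.
\end{proof}

\begin{rem}
Step~2 uses the explicit form of the family. So, unlike Theorem~\ref{thm:main}, Theorem~\ref{thm:entropy} is proved here only for the standard family.
\end{rem}

\end{document}
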